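\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ddeg}{\mathrm{ddeg}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\maxchain}{\mathrm{maxchain}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\dtop}{\mathrm{top}}
\newcommand{\dbot}{\mathrm{bot}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\title[A short proof of the CDE property]{A short proof of the CDE property for skew vexillary permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

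\begin{abstract}
Hopkins showed that the weak order interval below a skew vexillary permutation of balanced shape has the coincidental down-degree expectations (CDE) property, and even the stronger toggle CDE property. This settled a conjecture of Reiner, Tenner, and Yong. We give a short, self-contained proof of both statements. It consists of a reflection of maximal chains, a telescoping sum along the one-line notation of a permutation, and an average over the antidiagonal of the shape.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Here are two ways to choose a random permutation below a given $w\in\mathfrak{S}_n$ in weak order. We may give all elements of the interval $[e,w]$ the same probability. Or we may pick a reduced word of $w$ and multiply out one of its $\ell(w)+1$ prefixes, making both choices uniformly. The two random permutations usually have different laws. Hopkins~\cite{hopkins} proved that, for a large class of $w$, they have the same mean number of descents. In this paper we derive his theorem from a telescoping sum.

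Reiner, Tenner, and Yong gave a name to coincidences of this kind.

\begin{definition}[{See~\cite[Definition 2.1]{rty}}]
For an element $u$ of a finite poset $L$, let $\ddeg(u)$ count the elements covered by $u$. Write $\uni_L$ for the uniform distribution on $L$, and $\maxchain_L$ for the distribution that weights each element by the number of maximal chains through it. Write $\E(\mu;f)$ for the mean of $f$ under $\mu$. The \emph{edge density} of $L$ is $\E(\uni_L;\ddeg)$. We call $L$ \emph{CDE} (for \emph{coincidental down-degree expectations}) if $\E(\maxchain_L;\ddeg)$ equals the edge density.
\end{definition}

The subject began in Brill--Noether theory, where Chan, L\'opez Mart\'in, Pflueger, and Teixidor i Bigas~\cite{clpt} found that the lattice of partitions inside an $a\times b$ rectangle is CDE with edge density $ab/(a+b)$. Chan, Haddadan, Hopkins, and Moci~\cite{chhm} replaced the rectangle by any \emph{balanced} skew shape. They showed that the mean down-degree is the same for all \emph{toggle-symmetric} distributions, a property now called \emph{toggle CDE (tCDE)}. Their tool was a family of statistics called \emph{rooks}, whose use was later systematized by Defant, Hopkins, Poznanovi\'c, and Propp~\cite{dhpp}.

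For weak order, Reiner, Tenner, and Yong~\cite{rty} proved that $[e,w]$ is CDE when $w$ is dominant of rectangular staircase shape, and they conjectured that ``dominant'' can be relaxed to ``vexillary.'' Hopkins proved more. Following him, call $w$ \emph{skew vexillary of shape $\sigma$} if permuting the rows and the columns of its Rothe diagram can produce the skew shape $\sigma$.

\begin{thm}[Hopkins~\cite{hopkins}] \label{thm:intro}
If $w$ is skew vexillary of a balanced shape with height $a$ and width $b$, then $[e,w]$ is both tCDE and CDE, and its edge density is $ab/(a+b)$.
\end{thm}

We know of no earlier proof besides that of~\cite{hopkins}. We keep its plan, which extends that of~\cite{chhm}: check that the two distributions are toggle-symmetric, attach a rook identity to each \emph{cross-saturated} box, and average these identities. Our contribution is a direct argument for each of the three steps.
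\begin{itemize}
\item Toggle-symmetry of the maxchain distribution is obtained in~\cite[\S4.3]{hopkins} from three propositions on sorting processes and an involution defined by cases. We reflect one segment of a chain, and the result is a chain simply because it has the right length (Lemma~\ref{lem:maxchain}).
\item The rook identity is the main difficulty in~\cite[\S5.2]{hopkins}. There the rook is defined in nine cases. It is evaluated by using a parabolic factorization and five auxiliary propositions to match its terms with those of a rook from~\cite{chhm}. We obtain the formula and its value together, from one telescoping sum (Lemma~\ref{lem:rook}).
\item In~\cite[\S5.3]{hopkins} the rooks are combined with signed integer weights, built from a decomposition of the shape governed by $\gcd(a,b)$. We place a single rook at a random point of the antidiagonal (Theorem~\ref{thm:main}).
\end{itemize}
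The proof of Theorem~\ref{thm:intro} quotes nothing beyond the textbook description of weak order.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:toggle} defines toggle-symmetry and verifies it for the two distributions, and Section~\ref{sec:main} proves Theorem~\ref{thm:intro}. Section~\ref{sec:rowmotion} recovers the application to rowmotion, and Section~\ref{sec:future} points to two extensions.

\section{Background on skew shapes and weak order} \label{sec:background}

We write $[m]=\{1,\ldots,m\}$. For a statement $S$, we let $\chi(S)$ be $1$ if $S$ is true and $0$ otherwise.

\subsection{Skew shapes} \label{sec:shapes}

A \emph{diagram} is a finite set of boxes $(r,c)\in\mathbb{Z}^2$, drawn in matrix coordinates. The box $(r,c)$ is the unit square whose southeast vertex is the point $(r,c)$.

Let $\sigma$ be a connected skew shape of height $a$ and width $b$. We position it so that $\sigma=\lambda/\nu$ with $\nu\subseteq\lambda\subseteq[a]\times[b]$, and we call a box of $[a]\times[b]$ \emph{missing} if it is not in $\sigma$. An \emph{outward corner} of $\sigma$ is a lattice point at which exactly three boxes of $\sigma$ meet. Since $\sigma$ is connected and meets every row and column of the rectangle, these points are the southeast vertices of the maximal boxes of $\nu$ and the northwest vertices of the minimal boxes of $([a]\times[b])\setminus\lambda$. So the set of missing boxes is a union of \emph{blocks}, one for each outward corner $(r_0,c_0)$, of the form
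\[
\{(r,c)\colon r\le r_0,\ c\le c_0\}\qquad\text{or}\qquad\{(r,c)\colon r>r_0,\ c>c_0\}.
\]
The \emph{main antidiagonal} is the segment from the point $(a,0)$ to the point $(0,b)$. The shape $\sigma$ is \emph{balanced}~\cite{chhm} if this segment contains every outward corner.

\subsection{Weak order}

We treat $u\in\mathfrak{S}_n$ as the word $u_1\cdots u_n$, and we record inversions as pairs of letters, larger letter first:
\[
\Inv(u)\coloneqq\{(q,p)\colon q>p \text{ and $q$ precedes $p$ in $u$}\},\qquad \ell(u)\coloneqq\#\Inv(u).
\]
\emph{Weak order} is the lattice on $\mathfrak{S}_n$ in which $u\le v$ means $\Inv(u)\subseteq\Inv(v)$; see~\cite[Chapter 3]{bb}. Its least element is the identity $e$. We have a cover relation, or \emph{edge}, $u\lessdot v$ exactly when $v$ arises from $u$ by turning two adjacent letters $pq$, with $p<q$, into $qp$. In that case $\Inv(v)=\Inv(u)\cup\{(q,p)\}$. We say that the edge \emph{creates} $(q,p)$ and that $qp$ is a \emph{descent} of $v$. Thus $\ddeg$ counts descents on any interval $[e,w]$.

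The \emph{Rothe diagram} of $w$ is $\{(k,w_l)\colon k<l,\ w_k>w_l\}$. Moving row $k$ to row $w_k$, for every $k$, turns it into $\Inv(w)$. Hence $w$ is skew vexillary of shape $\sigma$ exactly when the diagram $\Inv(w)$ becomes $\sigma$ after its rows and columns are permuted.

\section{Toggle-symmetric distributions for weak order intervals} \label{sec:toggle}

In this section $w\in\mathfrak{S}_n$ is arbitrary.

\subsection{The canonical edge labeling}

Consider an edge that creates $(q,p)$. Let $X$ be the set of letters $x$ with $p<x<q$ that stand to the left of the two exchanged letters. Following Reading~\cite{reading}, we call $(q,p,X)$ the \emph{arc} of the edge.

\begin{lemma} \label{lem:arc}
If the edges $u\lessdot v$ and $u'\lessdot v'$ both create $(q,p)$, and $v\le v'$, then they have the same arc.
\end{lemma}

\begin{proof}
Let $p<x<q$. If $x$ is left of $qp$ in $v$, then $(x,p)\in\Inv(v)$. If it is right of $qp$, then $(q,x)\in\Inv(v)$. Either inversion persists in $v'$ and keeps $x$ on the same side.
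\end{proof}

In~\cite[\S4.1]{hopkins}, toggling is defined through Barnard's \emph{canonical labeling}~\cite{barnard}
\[
\gamma(u\lessdot v)\coloneqq\min\{z\colon u\vee z=v\}.
\]
The following known fact lets us work with arcs instead.

\begin{prop}[{See~\cite[\S2]{reading}}] \label{prop:label}
This minimum exists, and two edges have the same label if and only if they have the same arc.
\end{prop}

\begin{proof}
Let $u\lessdot v$ have arc $(q,p,X)$. The condition $u\vee z=v$ says that $z\le v$ and $(q,p)\in\Inv(z)$. Let $g$ be a minimal such $z$. Every edge below $g$ must create $(q,p)$, so $qp$ is the unique descent of $g$. By Lemma~\ref{lem:arc}, the edge below $g$ has arc $(q,p,X)$. Therefore $g$ lists $[p-1]\cup X\cup\{q\}$ in increasing order, and then the other letters in increasing order. So $g$ and the arc determine each other.
\end{proof}

For an arc $\alpha$ and $u\in[e,w]$, let $\T^+_\alpha(u)$ be $1$ if $u$ is the lower end of an edge of $[e,w]$ with arc $\alpha$, and $0$ otherwise. Define $\T^-_\alpha(u)$ in the same way using upper ends. By Proposition~\ref{prop:label}, the next definition agrees with that of~\cite{hopkins}.

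\begin{definition}
A probability distribution $\mu$ on $[e,w]$ is \emph{toggle-symmetric} if $\E(\mu;\T^+_\alpha)=\E(\mu;\T^-_\alpha)$ for every arc $\alpha$. The interval is \emph{tCDE} if $\E(\mu;\ddeg)$ equals its edge density for all such $\mu$.
\end{definition}

A permutation lies on at most one edge with a given arc, so each arc has as many lower ends as upper ends. Hence $\uni_{[e,w]}$ is toggle-symmetric.

\subsection{The maxchain distribution}

Applying a transposition to part of a chain is an idea from~\cite[\S4.3]{hopkins}. The form used here is akin to the basic step of Little's algorithm~\cite{little}, which trades one crossing of two wires for another.

\begin{lemma} \label{lem:maxchain}
The distribution $\maxchain_{[e,w]}$ is toggle-symmetric. Consequently, $[e,w]$ is CDE whenever it is tCDE.
\end{lemma}

\begin{proof}
Fix an arc $\alpha=(q,p,X)$, and write $tz$ for the word $z$ with the letters $p$ and $q$ exchanged. The map $z\mapsto tz$ preserves adjacency in the Hasse diagram of $\mathfrak{S}_n$. Also, a walk in that diagram from $e$ to $w$ with $\ell(w)$ steps must rise at every step, so it is a maximal chain of $[e,w]$. Suppose now that the edges $tz_0\lessdot z_0$ and $tz_k\lessdot z_k$ create $(q,p)$, where $k\ge0$. By these two observations, if either of
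\begin{align*}
C&=(e,\ldots,tz_0,\ z_0,\ z_1,\ldots,z_{k-1},\ z_k,\ldots,w),\\
C'&=(e,\ldots,tz_0,\ tz_1,\ tz_2,\ldots,tz_k,\ z_k,\ldots,w)
\end{align*}
is a maximal chain, then so is the other. (The two sequences agree up to $tz_0$ and from $z_k$ on.) In that case $z_0\le z_k$, so the two edges have the same arc by Lemma~\ref{lem:arc}.

Every maximal chain creates $(q,p)$ exactly once. So a maximal chain with a marked element $v$ satisfying $\T^-_\alpha(v)=1$ has the form $C$, with $z_k=v$, in exactly one way. Likewise, a maximal chain with a marked element $u$ satisfying $\T^+_\alpha(u)=1$ has the form $C'$, with $tz_0=u$, in exactly one way. Thus $(C,z_k)\mapsto(C',tz_0)$ is a bijection between the two kinds of marked chains. Up to a common normalizing factor, their numbers are the means of $\T^-_\alpha$ and $\T^+_\alpha$ under $\maxchain_{[e,w]}$.
\end{proof}

\section{The tCDE property for balanced shapes} \label{sec:main}

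\subsection{Balanced shapes}

As in~\cite[\S5.2]{hopkins}, a box $(r,c)$ of a diagram $D$ is \emph{cross-saturated} if $(r,c')\in D$ and $(r',c)\in D$ together imply $(r',c')\in D$. Permuting rows and columns preserves this property.

\begin{lemma} \label{lem:shape}
Let $\sigma$ be balanced. Every box whose interior meets the main antidiagonal is a cross-saturated box of $\sigma$.
\end{lemma}

\begin{proof}
Take a point of the antidiagonal in the interior of the box $(r,c)$, and let $K$ be a block of missing boxes. After a half-turn if necessary, $K=[r_0]\times[c_0]$, where the point $(r_0,c_0)$ is on the antidiagonal. Our point is strictly northeast or strictly southwest of $(r_0,c_0)$, so exactly one of $r\le r_0$ and $c\le c_0$ holds. Hence $(r,c)\notin K$, and if $(r',c')\in K$ then $(r,c')\in K$ or $(r',c)\in K$. This holds for every block. So $(r,c)\in\sigma$, and $(r',c')$ can be missing only if $(r,c')$ or $(r',c)$ is missing.
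\end{proof}

\subsection{Rooks by telescoping}

Again let $w\in\mathfrak{S}_n$ be arbitrary. Given a distribution $\mu$ on $[e,w]$, let $\dtop(j)$ be the probability that $j$ is the first letter of a descent, and let $\dbot(i)$ be the probability that $i$ is the second letter of a descent.

\begin{lemma} \label{lem:rook}
If $\mu$ is toggle-symmetric and $(j,i)$ is a cross-saturated box of $\Inv(w)$, then $\dtop(j)+\dbot(i)=1$.
\end{lemma}

\begin{proof}
Put
\[
P\coloneqq\{p\colon (j,p)\in\Inv(w)\},\qquad Q\coloneqq\{q\colon (q,i)\in\Inv(w)\}.
\]
Then $i\in P$ and $j\in Q$. Cross-saturation says that $Q\times P\subseteq\Inv(w)$; in particular, $P$ and $Q$ are disjoint. Fix $u\in[e,w]$.

\emph{Every letter $x$ standing between $i$ and $j$ in $u$ belongs to $P\cup Q$.} Suppose they appear in the order $j,x,i$. Since $x<j$ or $x>i$, one of $(j,x)$ and $(x,i)$ is an inversion of $u$, and hence of $w$. Suppose instead that the order is $i,x,j$. In $w$ the letter $j$ precedes $i$, so $x$ follows $j$ or precedes $i$ there. A pair whose order changes from $u$ to $w$ is an inversion of $w$, so again $(j,x)$ or $(x,i)$ is in $\Inv(w)$.

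Now let $S_k\coloneqq\{u_1,\ldots,u_k\}$. Whichever of $i$ and $j$ comes first in $u$, the following sum telescopes:
\begin{equation} \label{eqn:telescope}
\sum_{k=1}^{n-1}\bigl(\chi(j\in S_k)-\chi(i\in S_k)\bigr)\bigl(\chi(u_k\in Q)-\chi(u_{k+1}\in Q)\bigr)=\chi(j\in Q)-\chi(i\in Q)=1.
\end{equation}
The first factor vanishes unless $u_k$ and $u_{k+1}$ both stand weakly between $i$ and $j$. So we may restrict the sum to those $k$ for which $u_ku_{k+1}$ is $qp$ or $pq$, with $q\in Q$ and $p\in P$. Since $Q\times P\subseteq\Inv(w)$, exchanging such a pair keeps us in $[e,w]$. These $k$ therefore correspond to the edges of $[e,w]$ at $u$ whose arc $\alpha=(q,p,X)$ has $q\in Q$ and $p\in P$.

\emph{The arc determines whether $i$ and $j$ are left of the pair.} Precisely,
\begin{equation} \label{eqn:kappa}
\chi(j\in S_{k-1})-\chi(i\in S_{k-1})=\kappa_\alpha\coloneqq\chi(j\in X)-\chi(i\in X)-\chi(i<p).
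\end{equation}
Indeed, a letter $x$ with $p\le x\le q$ is in $S_{k-1}$ exactly when it is in $X$. As $j>p$ and $i<q$, two possibilities remain. If $j>q$, then $j$ follows $q$ in $u$, since otherwise $q\in P$. If $i<p$, then $i$ precedes $p$ in $u$, since otherwise $p\in Q$.

By~\eqref{eqn:kappa}, the $k$th term of~\eqref{eqn:telescope} is $\chi(q=j)+\kappa_\alpha$ when $u_ku_{k+1}=qp$, and it is $\chi(p=i)-\kappa_\alpha$ when $u_ku_{k+1}=pq$. So we have an identity of functions on $[e,w]$:
\begin{equation} \label{eqn:rook}
\sum_{\substack{\alpha=(q,p,X)\\ q\in Q,\ p\in P}}\Bigl(\chi(q=j)\,\T^-_\alpha+\chi(p=i)\,\T^+_\alpha+\kappa_\alpha\,(\T^-_\alpha-\T^+_\alpha)\Bigr)=1.
\end{equation}
Take expectations. By toggle-symmetry the $\kappa_\alpha$ terms vanish, and we may replace the remaining $\T^+_\alpha$ by $\T^-_\alpha$. The left side becomes $\dtop(j)+\dbot(i)$, because in $[e,w]$ every descent $jp$ has $p\in P$ and every descent $qi$ has $q\in Q$.
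\end{proof}

\begin{remark}
Expanding the left side of~\eqref{eqn:rook} according to the signs of $p-i$ and $q-j$ gives the nine cases of the rook $\widehat{R}_{(i,j)}$ of~\cite[\S5.2]{hopkins}. So the identity itself is due to Hopkins, and what is new is its derivation from~\eqref{eqn:telescope}. For a rectangle, \eqref{eqn:telescope} expresses the alternation of left and right turns along a lattice path, which underlies~\cite[Lemma 3.6]{chhm}.
\end{remark}

\subsection{The rook placement}

\begin{thm} \label{thm:main}
Let $w$ be skew vexillary of a balanced shape $\sigma$ with height $a$ and width $b$. Then $\E(\mu;\ddeg)=ab/(a+b)$ for every toggle-symmetric distribution $\mu$ on $[e,w]$.
\end{thm}

\begin{proof}
Permute the rows and columns of $\Inv(w)$ to obtain $\sigma$. Let $j_1,\ldots,j_a$ be the letters that index the rows of $\sigma$, and $i_1,\ldots,i_b$ those that index its columns. Every descent of an element of $[e,w]$ has the form $j_ri_c$, so
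\[
d\coloneqq\E(\mu;\ddeg)=\sum_{r=1}^a\dtop(j_r)=\sum_{c=1}^b\dbot(i_c).
\]
Choose a point of the main antidiagonal uniformly at random. With probability one it is in the interior of a box $(r,c)$, and then $\dtop(j_r)+\dbot(i_c)=1$ by Lemmas~\ref{lem:shape} and~\ref{lem:rook}. The row $r$ is uniform on $[a]$, and the column $c$ is uniform on $[b]$. Averaging gives $d/a+d/b=1$.
\end{proof}

The uniform and maxchain distributions are both toggle-symmetric, so Theorem~\ref{thm:intro} follows.

\begin{example}
Let $w=31542$. Ordering the rows of $\Inv(w)$ as $3,4,5$ and its columns as $4,2,1$ gives the balanced shape $(3,2,2)/(1,1)$. The antidiagonal runs through the inversions $(3,1)$, $(4,2)$, and $(5,4)$. For the uniform distribution on the $14$ elements of $[e,w]$, the corresponding sums $\dtop(j)+\dbot(i)$ are
\[
\tfrac{8}{14}+\tfrac{6}{14},\qquad \tfrac{4}{14}+\tfrac{10}{14},\qquad \tfrac{9}{14}+\tfrac{5}{14}.
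\]
Each equals $1$, and adding them shows that the edge density is $3/2$.
\end{example}

\section{Down-degree homomesy for rowmotion} \label{sec:rowmotion}

The lattice $[e,w]$ is semidistributive~\cite{dc}. By Barnard~\cite{barnard} (see also Thomas and Williams~\cite{tw}), every finite semidistributive lattice carries a bijection $\row$, called \emph{rowmotion}, such that the canonical labels of the edges below $\row(u)$ are those of the edges above $u$. An observation of Striker~\cite{striker} now applies, just as in~\cite[\S6.2]{hopkins}.

\begin{cor}[Hopkins~\cite{hopkins}]
For $w$ as in Theorem~\ref{thm:main}, the average of $\ddeg$ over each rowmotion orbit in $[e,w]$ is $ab/(a+b)$.
\end{cor}

\begin{proof}
We have $\T^+_\alpha(u)=\T^-_\alpha(\row(u))$, so the uniform distribution on an orbit is toggle-symmetric. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Future directions} \label{sec:future}

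\subsection{Beyond skew shapes}

The proof of Theorem~\ref{thm:main}, like the one in~\cite{hopkins}, only needs a way to weight the cross-saturated boxes of $\Inv(w)$ evenly across the nonempty rows and across the nonempty columns. For instance, $w=2614375$ has
\[
\Inv(w)=\{(2,1),(4,3),(7,5),(6,1),(6,3),(6,4),(6,5)\}.
\]
The boxes $(2,1)$, $(4,3)$, $(7,5)$, and $(6,4)$ are cross-saturated, and they occupy each nonempty row and column once. So $[e,w]$ is tCDE with edge density $2$. Yet $w$ is not skew vexillary. However the columns are ordered, one of the three singleton rows lies strictly between the two ends of row $6$, which cannot happen in a skew shape. Which permutations admit such a weighting?

\subsection{Other types}

The proof of Lemma~\ref{lem:maxchain} works in any finite Coxeter group, with canonical labels in place of arcs and $t$ a reflection. Weak order is then semidistributive~\cite{lcpb}, and the label of an edge $tv\lessdot v$ is the least $z\le v$ that has $t$ as a left inversion. This label determines $t$, since its only lower cover is $tz$. If $tv\lessdot v$ and $tv'\lessdot v'$ with $v\le v'$, then the label of the second edge lies below $v$, so it is also the label of the first. This replaces Lemma~\ref{lem:arc}. Hence tCDE implies CDE in all finite types, an extension for which Barnard had proposed an approach through shards (see~\cite[\S7.3]{hopkins}). We do not know what should replace the sum~\eqref{eqn:telescope} in that generality.

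\end{document}
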